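\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\D}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\Rr}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}

\title{Global regularity for the critical Boussinesq equations in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the two dimensional Boussinesq equations in a smooth bounded domain, with viscosity and thermal diffusion given by powers of the Dirichlet Laplacian of orders $\alpha$ and $\beta$, in the critical case $\alpha+\beta=1$. We prove that for $\frac23<\alpha\le1$ data of any size have unique global solutions, with Lipschitz temperature and H\"older continuous velocity gradient up to the boundary.
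\end{abstract}
\maketitle

\section{Introduction}

The Boussinesq equations model a fluid set in motion by buoyancy. In two dimensions, without dissipation, their smooth solutions can blow up at a wall (\cite{ch}). A Laplacian in either one of the two equations gives global regularity, in the plane (\cite{chae}, \cite{hl}) and in bounded domains (\cite{lpz}, \cite{zhao}). Much less dissipation is expected to suffice. If the viscosity has order $\alpha$, a bounded temperature induces a velocity of class $C^\alpha$, and transport by such a velocity balances a thermal diffusion of order $\beta$ when $\alpha+\beta=1$. This is known as the critical case. In the plane, its two endpoints were settled in \cite{hkr1} and \cite{hkr2}. Global regularity was then obtained for $\alpha$ close to one in \cite{jmwz}, in a larger range in \cite{sw}, and for $\alpha>\frac23$ in \cite{hs} and \cite{swxy}. The last range is the widest we know of in the literature.

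In a bounded connected open set $\Omega\subset\Rr^2$ with smooth boundary, the critical equations read
\begin{equation}\label{bous}
\begin{aligned}
&\pa_t\omega+u\cdot\na\omega+\La^\alpha\omega=\pa_1\theta,\\
&\pa_t\theta+u\cdot\na\theta+\La^\beta\theta=0,\qquad \beta=1-\alpha,
\end{aligned}
\end{equation}
with
\begin{equation}\label{bs}
u=\cK\omega:=\na^\perp\D^{-1}\omega .
\end{equation}
Here $\D$ is the Dirichlet Laplacian, $\La=(-\D)^{1/2}$ and $\na^\perp=(-\pa_2,\pa_1)$. When $\alpha=1$ the term $\La^\beta\theta$ is omitted, and $\theta$ obeys no boundary condition. For simply connected $\Omega$ this is the vorticity form of the equations with an impermeable wall on which $\omega=0$.

The proofs in the plane rest on Littlewood--Paley commutator estimates and on the fact that $\pa_1$ commutes with the dissipation. Both are lost in a domain. For the critical SQG equation, the corresponding passage to bounded domains was carried out in a series of works (\cite{ci1}, \cite{ci2}, \cite{ci3}, \cite{sv}), and completed in \cite{cin}. We are not aware of a published global regularity result for (\ref{bous}) in a bounded domain, for any $\alpha$.

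In this paper we establish global regularity up to the boundary for $\frac23<\alpha\le1$. Let $0<\mu<1$, $\mu\le\alpha$. Suppose that $\omega_0$ is $\mu$-H\"older continuous and $\theta_0$ is Lipschitz, both vanishing at the boundary (the latter only if $\beta>0$). Theorem \ref{main} gives a unique global solution, which obeys
\begin{equation}\label{mainbound}
\sup_{0\le t\le T}\left(\|u(t)\|_{C^{1,\mu}(\overline\Omega)}+\|\theta(t)\|_{W^{1,\infty}(\Omega)}\right)<\infty
\end{equation}
for every $T$. No smallness or symmetry is assumed. Our argument does not reach $\alpha\le\frac23$, and we do not address no-slip walls.

The proof has three parts. First, we show that a drift of class $C^{1-\beta}$ tangent to the boundary, however large, propagates a quantitative vanishing of $\theta$ at the boundary (Proposition \ref{weight}). The weight is a small power of the first eigenfunction, for which the repulsive effect of the boundary dominates the drift. This vanishing yields H\"older continuity up to the boundary (Proposition \ref{holder}). Comparison with the first eigenfunction, and the use of boundary vanishing to control finite differences, are due to Constantin and Ignatova \cite{ci3} in the case of $\La$. Propagation of a small H\"older exponent by a critical drift is known in the absence of boundaries (\cite{sil}, \cite{ctv}), and our two-point argument is of the type of \cite{knv}, with a lower bound as in \cite{cv}.

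Secondly, we estimate the commutators of transport with $\La^s$ and with
\[
\cR=\La^{-\alpha}\pa_1
\]
for rough velocities (Proposition \ref{comm}). Tangency of the velocity was already used for commutators in \cite{ci1}. Here it gives an exact formula for the commutator with the resolvent, without boundary terms, and this replaces frequency localization.

Thirdly, we prove that $\omega-\cR\theta$ is more regular than $\cR\theta$ (Proposition \ref{decomp}), so that $u$ is bounded in $C^\alpha$. The unknown $\omega-\cR\theta$ comes from \cite{hkr1} and \cite{jmwz}, and a further correction of it was used in \cite{hs}. We remove the rough part of its forcing by solving a finite triangular system of linear equations. Each step gains almost $\frac\alpha2-\beta$ derivatives, and this is where $\alpha>\frac23$ is needed.

Section \ref{prel} collects notation and standard facts. Sections \ref{wei} and \ref{fin} concern vanishing at the boundary and finite differences. Section \ref{vel} contains bounds for $\cK$ and $\cR$, Section \ref{com} the commutators, and Section \ref{leb} a bound for drift diffusion equations with rough forces. The main result is stated and proved in Section \ref{glob}.

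\section{Preliminaries}\label{prel}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $p'$ for the dual exponent, and $[\cdot]_\gamma$ for the H\"older seminorm, $0<\gamma\le1$. The space $C_0^{0,\gamma}$ consists of the functions with $[f]_\gamma<\infty$ which vanish on $\pa\Omega$. We set $d(x)=\operatorname{dist}(x,\Rr^2\setminus\Omega)$. The first eigenfunction $w_1>0$ of $-\D$ is smooth in $\overline\Omega$ and comparable to $d$.

The Dirichlet heat kernel obeys
\begin{equation}\label{gauss}
|\na_x^k\na_y^lH(t,x,y)|\le Ct^{-1-\frac{k+l}2}e^{-ct-c\frac{|x-y|^2}t},\qquad 0\le k,l\le2 .
\end{equation}
For $l=0$ and $t\le1$ this is \cite[Ch.~IV, Theorem 16.3]{lsu}. The other cases follow by symmetry, the semigroup property and the positivity of the first eigenvalue. In particular,
\begin{equation}\label{semi}
\|\na^ke^{t\D}f\|_q\le Ce^{-ct}t^{-\frac k2-\frac1p+\frac1q}\|f\|_p,\qquad 1\le p\le q\le\infty,\quad k\le2 .
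\end{equation}
With positive constants depending on $s$, we have
\begin{equation}\label{rep}
\La^sf=c\int_0^\infty(f-e^{t\D}f)\,t^{-1-\frac s2}dt\quad(0<s<2),\qquad
\La^{-s}f=c\int_0^\infty e^{t\D}f\;t^{\frac s2-1}dt\quad(s>0).
\end{equation}
The first formula defines $\La^sf(x)$ for any bounded $f$ which is $C^2$ near $x$. It shows that $\La^sf$ is bounded if $f\in C_0^{0,\gamma}$ and $s<\gamma$. It also gives (\cite{ci1})
\begin{equation}\label{rep1}
\La^s1\ge c\,d^{-s},
\end{equation}
because $1-e^{t\D}1(x)\ge c$ for $t\ge d(x)^2$.

For $1<p<\infty$, the norms $\|\na f\|_p$ and $\|\La f\|_p$ are equivalent on $W_0^{1,p}$ (\cite[Theorem 7.5]{jk}). Thus $\na\La^{-1}$ and $\La^{-1}\pa_1$ are bounded in $L^p$, and so is $\na^2\D^{-1}$, by elliptic regularity. The operators $P_\lambda=\lambda^2(\lambda^2-\D)^{-1}$, $\lambda>0$, satisfy
\begin{equation}\label{res}
\|\La^kP_\lambda f\|_p\le C\lambda^k\|f\|_p,\qquad k=0,1,2,
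\end{equation}
by (\ref{semi}) and the identity $\La^2P_\lambda=\lambda^2(1-P_\lambda)$.

By a test function we mean an element $\phi$ of $\bigcap_k\mathcal D(\La^k)$. Distributions are continuous functionals on this space, and all real powers of $\La$ act on them. For an integrable $\theta$ we set $\langle\pa_1\theta,\phi\rangle=-\int\theta\,\pa_1\phi$. For $\sigma\ge0$ and $1<p\le\infty$ let
\[
\|f\|_{-\sigma,p}=\sup_{t>0}t^{\frac\sigma2}\|e^{t\D}f\|_p .
\]
When $\sigma=0$ this is $\|f\|_p$. Increasing $\sigma$ or decreasing $p$ weakens the norm.

\begin{lemma}\label{neg}
We have $\|f\|_{-\sigma-\frac2p,\infty}\le C\|f\|_{-\sigma,p}$, and $\|\La^sf\|_{-\sigma-s,p}\le C\|f\|_{-\sigma,p}$ for real $s>-\sigma$. If $0<\sigma<1$ and $p<\infty$, then $\|f\|_{-\sigma,p}$ is comparable to the best constant $M$ in
\begin{equation}\label{dual}
|\langle f,\phi\rangle|\le M\|\phi\|_{p'}^{1-\sigma}\|\na\phi\|_{p'}^\sigma .
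\end{equation}
\end{lemma}

\begin{proof}
The first two bounds follow from (\ref{semi}), from $\|\La^se^{t\D}\|_{L^p\to L^p}\le Ct^{-s/2}$ for $s>0$, and from (\ref{rep}) for $s<0$. Taking $\phi=e^{t\D}g$ in (\ref{dual}) gives $\|f\|_{-\sigma,p}\le CM$. Conversely,
\[
|\langle f,\phi\rangle|=\Big|\langle e^{\tau\D}f,\phi\rangle+\int_0^\tau\langle\na e^{t\D}f,\na\phi\rangle dt\Big|
\le C\|f\|_{-\sigma,p}\,\tau^{-\frac\sigma2}\left(\|\phi\|_{p'}+\sqrt\tau\|\na\phi\|_{p'}\right),
\]
and we optimize in $\tau$.
\end{proof}

Let $v\in C^1(\overline\Omega)$ be divergence-free and tangent to $\pa\Omega$, and let $f,g\in H^2\cap H_0^1$. Then $v\cdot\na f$ and $v\cdot\na g$ vanish on $\pa\Omega$, and $\int v\cdot\na(\na f\cdot\na g)=0$. Integrating by parts,
\begin{equation}\label{key}
\int_\Omega(\D f\;v\cdot\na g+\D g\;v\cdot\na f)=-\int_\Omega(\pa_iv_j+\pa_jv_i)\,\pa_if\,\pa_jg .
\end{equation}

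A \emph{drift} is a field $v\in C([0,T];C^1(\overline\Omega))$ which is divergence-free and tangent to the boundary. For $0<\nu\le1$ we consider
\begin{equation}\label{lin}
L_\nu g:=\pa_tg+v\cdot\na g+\La^\nu g=f,\qquad g(0)=g_0 .
\end{equation}
A solution is a function $g\in L^2((0,T)\times\Omega)$ which satisfies (\ref{lin}) against test functions. There is at most one. Indeed, if $f=0$ and $g_0=0$, then $\pa_tg\in L^2(0,T;H^{-1})$. Pairing with $\psi=\La^{-2}g$ and using (\ref{key}), we get
\[
\frac d{dt}\|\na\psi\|_2^2\le C\|\na v\|_\infty\|\na\psi\|_2^2,
\]
so $g=0$. The same argument applies without the term $\La^\nu g$.

We prove all bounds for (\ref{lin}) on a regularized problem. We add $-\epsilon\D$ to $L_\nu$, mollify $v$ in time, and approximate $f$ by smooth functions and $g_0$ by functions in $C_c^\infty(\Omega)$, keeping the norms involved under control. Since $v\cdot\na+\La^\nu$ has order one, parabolic $L^p$ theory and interior Schauder estimates give a solution in $W^{2,1}_p$ for all $p<\infty$. It vanishes on $\pa\Omega$ and is of class $C^{2,1}$ in $\Omega\times(0,T]$. Uniform bounds pass to the weak limit, which is the solution of (\ref{lin}). For instance, $\|g(t)\|_\infty\le\|g_0\|_\infty$ if $f=0$.

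\section{Weighted estimates}\label{wei}

In this section and the next, $g$ solves (\ref{lin}) with $g_0\in C_0^{0,\gamma}$, $0<\gamma\le1$, and
\begin{equation}\label{mod}
|v(x,t)-v(y,t)|\le a|x-y|^{1-\nu}+b|x-y| .
\end{equation}
The force $f$ is bounded, and we require $f=0$ unless $\gamma\le\nu$ and $\gamma<1$.

\begin{prop}\label{weight}
There is $c_0>0$, depending only on $\Omega$ and $\nu$, such that $\gamma a\le c_0(1-\gamma)$ implies
\begin{equation}\label{van}
|g(x,t)|\le B(t)\,d(x)^\gamma,\qquad B(t)=Ce^{Cbt}\left([g_0]_\gamma+\|f\|_{L^\infty}\right),
\end{equation}
where $C\ge1$ depends only on $\Omega$, $\nu$ and $\gamma$.
\end{prop}

\begin{proof}
Let $w=w_1^\gamma$. By H\"older's inequality, the bound $e^{t\D}w_1\le w_1$ and concavity,
\[
e^{t\D}w\le w\,(e^{t\D}1)^{1-\gamma}\le w-(1-\gamma)(1-e^{t\D}1)\,w .
\]
Hence (\ref{rep}) and (\ref{rep1}) give
\[
\La^\nu w\ge c(1-\gamma)d^{-\nu}w .
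\]
Also $-\D w\ge0$. Because $\int_\Omega v=0$, (\ref{mod}) implies $|v|\le C(a+b)$. The function $v\cdot\na w_1$ vanishes on $\pa\Omega$. Comparing with a nearest boundary point, we find $|v\cdot\na w_1|\le C(a\,d^{1-\nu}+b\,d)$, and so
\[
|v\cdot\na w|\le C\gamma(a\,d^{-\nu}+b)\,w .
\]
These constants do not depend on $\gamma$. For $c_0$ small and $C$ large we conclude that
\[
(L_\nu-\epsilon\D)(e^{Cbt}w)\ge\frac c2(1-\gamma)d^{-\nu}w .
\]
The right hand side is nonnegative, and it is bounded below by a positive constant if $\gamma\le\nu$, $\gamma<1$.

Therefore, for a suitable $C'$, the functions $z=\pm g-C'([g_0]_\gamma+\|f\|_{L^\infty})e^{Cbt}w$ satisfy $(L_\nu-\epsilon\D)z\le0$. They are nonpositive at $t=0$ and on $\pa\Omega$. At a positive maximum we would have $\pa_tz\ge0$, $\na z=0$, $\D z\le0$ and $\La^\nu z\ge z\La^\nu1>0$, which is impossible. Thus $z\le0$.
\end{proof}

\section{Bounds for finite differences}\label{fin}

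We extend $g$ by zero outside $\Omega$, and compare $\La^\nu$ with the fractional Laplacian of the plane:
\[
Eg=\La^\nu g-(-\D_{\Rr^2})^{\frac\nu2}g\qquad\text{in }\Omega .
\]

\begin{lemma}\label{err}
If $g\in C^2(\Omega)$ and $|g|\le Bd^\gamma$, then $|\na Eg|\le CBd^{\gamma-1-\nu}$.
\end{lemma}

\begin{proof}
We have $Eg=c\int_0^\infty V\,t^{-1-\nu/2}dt$ with $V=e^{t\D_{\Rr^2}}g-e^{t\D}g$. Fix $x$ and write $d=d(x)$. From (\ref{gauss}) and $d(y)\le d+|x-y|$,
\[
|V(x,t)|+\sqrt t\,|\na V(x,t)|\le CB(d+\sqrt t)^\gamma .
\]
So $|\na V(x,t)|\le CBt^{(\gamma-1)/2}$ for $t\ge d^2$. Extended by zero to $t<0$, the function $V$ solves the heat equation in $\Omega\times\Rr$. It is bounded by $CBd^\gamma$ on $\{|y-x|<d/2\}\times(-d^2,d^2]$. Interior estimates for $\pa_t\na V$ then give $|\na V(x,t)|\le CBt\,d^{\gamma-3}$ for $t\le d^2$. We integrate the two bounds in $t$.
\end{proof}

\begin{prop}\label{holder}
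There are constants $c(\gamma)$, depending also on $\Omega$ and $\nu$, which are positive for $\gamma<1$, bounded below for $\gamma\le\frac12$, and zero for $\gamma=1$, with the following property. If $\gamma a\le c(\gamma)$, then $g(t)\in C_0^{0,\gamma}$ and
\[
[g(t)]_\gamma\le Ce^{Cbt}\left([g_0]_\gamma+\|f\|_{L^\infty}\right),
\]
where $C$ depends only on $\Omega$, $\nu$ and $\gamma$.
\end{prop}

\begin{proof}
We take $c(\gamma)\le c_0(1-\gamma)$, so that (\ref{van}) holds. Let $M(t)=AB(t)$, with $A\ge6$ to be chosen. Then $M'\ge bM$. Assume that
\[
m=\max_{x,y\in\Rr^2,\ 0\le t\le T}\left(g(x,t)-g(y,t)-M(t)|x-y|^\gamma\right)>0,
\]
and let $(x,y,t)$ attain the maximum. Then $t>0$ and $h=x-y\ne0$. Set $d=d(x)$ and
\[
\delta(z)=g(x+z,t)-g(y+z,t),\qquad \delta=\delta(0)=M|h|^\gamma+m .
\]
By (\ref{van}), $A|h|^\gamma<2(d+|h|)^\gamma$, which forces $|h|\le d/2$. Both points are therefore interior, and
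\[
\na g(x)=\na g(y)=\gamma M|h|^{\gamma-2}h,\qquad \D g(x)\le\D g(y),\qquad \pa_tg(x)-\pa_tg(y)\ge M'|h|^\gamma .
\]
Subtracting the equations at $x$ and at $y$, and using (\ref{mod}) and Lemma \ref{err}, we obtain
\begin{equation}\label{two}
D:=c\int_{\Rr^2}\frac{\delta-\delta(z)}{|z|^{2+\nu}}dz\le\gamma aM|h|^{\gamma-\nu}+CB|h|^\gamma d^{-\nu}+2\|f\|_{L^\infty}.
\end{equation}

The integrand of $D$ is nonnegative. Let $\chi$ be a smooth probability density supported in the unit disk, and $\chi_R=R^{-2}\chi(\cdot/R)$. For $R\ge|h|$, moving the finite difference onto $\chi_R$ gives
\[
D\ge cR^{-\nu}\Big(\delta-\int\chi_R(z)\delta(z)dz\Big)
\ge cR^{-\nu}\Big(\delta-C_0\frac{|h|}R\sup_{|z|\le2R}|g(x+z)-g(x)|\Big),
\]
with an absolute constant $C_0\ge1$. We make two choices of $R$.

For $R=d$, the supremum is at most $CBd^\gamma$, by (\ref{van}). Since $|h|d^{\gamma-1}\le|h|^\gamma$, we get $D\ge c\,\delta d^{-\nu}$ if $A$ is large. Increasing $A$, the second term on the right of (\ref{two}) is at most $D/4$.

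If $\gamma=1$, the other two terms vanish. If $\gamma<1$, we take $R=(4C_0)^{1/(1-\gamma)}|h|$. By the definition of $m$, the supremum is at most $M(2R)^\gamma+m\le(2R/|h|)^\gamma\delta$. Hence
\[
D\ge c\,(4C_0)^{-\frac{\nu}{1-\gamma}}M|h|^{\gamma-\nu}.
\]
The first term on the right of (\ref{two}) is then at most $D/4$, for a suitable $c(\gamma)$ as in the statement. So is the third if $A$ is large, because $f\ne0$ only when $\gamma\le\nu$, and $|h|\le\operatorname{diam}\Omega$.

In all cases $0<D\le\frac34D$, a contradiction.
\end{proof}

\section{Bounds for the velocity}\label{vel}

\begin{lemma}\label{split}
Let $0\le s<1$ and $1<p<\infty$, or $0<s<1$ and $p=\infty$. Let $v=\cK\zeta$ and $v_\lambda=\cK e^{\lambda^{-2}\D}\zeta$. Then $\|v\|_p\le C\|\zeta\|_{-s,p}$ and
\[
\|\na v_\lambda\|_p+\lambda\|v-v_\lambda\|_p\le C\lambda^s\|\zeta\|_{-s,p}.
\]
In particular, $[v]_{1-s}\le C\|\zeta\|_{-s,\infty}$ for $0<s<1$.
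\end{lemma}

\begin{proof}
We have $v=-\int_0^\infty\na^\perp e^{t\D}\zeta\,dt$, and $v_\lambda$ is the integral over $t>\lambda^{-2}$. The bounds follow from (\ref{semi}), and for $\na v_\lambda$ with $s=0$ from the boundedness of $\na^2\D^{-1}$. For the H\"older bound take $\lambda=|x-y|^{-1}$.
\end{proof}

\begin{lemma}\label{riesz}
Let $\theta$ be Lipschitz. If $\beta=0$, then $\|\cR\theta\|_p\le C\|\theta\|_p$ for $1<p<\infty$. If $\beta>0$ and $\theta$ vanishes on $\pa\Omega$, then
\begin{equation}\label{r1}
\|\cR\theta\|_{-\beta,\infty}+\|\cR\La^\beta\theta\|_{-2\beta,\infty}\le C\|\theta\|_\infty ,
\end{equation}
and, for $0<\gamma<1$ and $0<\gamma'<\beta$,
\begin{equation}\label{r2}
\|\pa_1\theta\|_{-(1-\gamma),\infty}\le C[\theta]_\gamma,\qquad
\|\cR\theta\|_{-(\beta-\gamma'),\infty}\le C[\theta]_{\gamma'} .
\end{equation}
\end{lemma}

\begin{proof}
The case $\beta=0$ was recalled in Section \ref{prel}. Because $H$ vanishes on the boundary,
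\[
e^{t\D}\pa_1\theta(x)=-\int_\Omega\pa_{y_1}H(t,x,y)\,(\theta(y)-\theta(x))dy .
\]
With (\ref{gauss}) and Lemma \ref{neg}, this gives (\ref{r2}) and the first half of (\ref{r1}).

In the second half we must allow for the fact that $\pa_1\phi$ does not vanish on $\pa\Omega$. For $h$ smooth in $\overline\Omega$ and $k$ bounded, Green's formula and the trace theorem give
\[
\Big|\int_\Omega h\,\D e^{s\D}k\Big|\le C\|h\|_{W^{1,1}}\|\na e^{s\D}k\|_\infty\le Cs^{-\frac12}\|h\|_{W^{1,1}}\|k\|_\infty .
\]
Integrating in $s$, we get $\|h-e^{\tau\D}h\|_1\le C\sqrt\tau\|h\|_{W^{1,1}}$. For $h=\pa_1e^{t\D}\phi$ it follows that
\[
\|h-e^{\tau\D}h\|_1\le C\min(t^{-\frac12},\tau^{\frac12}t^{-1})\|\phi\|_1 .
\]
By (\ref{rep}), $|\int h\,\La^\beta\theta|\le Ct^{-(1+\beta)/2}\|\theta\|_\infty\|\phi\|_1$. This means that $\|\pa_1\La^\beta\theta\|_{-1-\beta,\infty}\le C\|\theta\|_\infty$, and we apply $\La^{-\alpha}$.
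\end{proof}

\section{Commutators}\label{com}

For a divergence-free field $v$ tangent to the boundary and a test function $\phi$, we set
\begin{align*}
J_\lambda(v,F)&=\langle[P_\lambda,v\cdot\na]F,\phi\rangle=-\int F\,v\cdot\na P_\lambda\phi-\int\phi\,v\cdot\na P_\lambda F,\\
I_\lambda(v,\theta)&=\langle[P_\lambda\pa_1,v\cdot\na]\theta,\phi\rangle=\int\theta\,v\cdot\na\pa_1P_\lambda\phi-\int\phi\,v\cdot\na P_\lambda\pa_1\theta .
\end{align*}
Up to positive constants, $\La^s=\int_0^\infty\lambda^s(1-P_\lambda)\frac{d\lambda}\lambda$ and $\La^{-\alpha}=\int_0^\infty\lambda^{-\alpha}P_\lambda\frac{d\lambda}\lambda$. Hence, for Lipschitz $v$,
\begin{equation}\label{def}
\langle[\La^s,v\cdot\na]F,\phi\rangle=-c\int_0^\infty\lambda^sJ_\lambda\frac{d\lambda}\lambda,\qquad
\langle[\cR,v\cdot\na]\theta,\phi\rangle=c\int_0^\infty\lambda^{-\alpha}I_\lambda\frac{d\lambda}\lambda .
\end{equation}
For rougher $v$ we take (\ref{def}) as the definition. It is linear in $v$, and the next proof shows that the integrals converge absolutely.

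\begin{prop}\label{comm}
Let $0<\sigma<1$, $s>0$, $s'\ge0$, and $\frac1p=\frac1{p_1}+\frac1{p_2}$ with $1<p,p_1,p_2<\infty$. Let $v=\cK\zeta$, and let $\theta$ be Lipschitz. Then
\begin{align*}
\|[\La^s,v\cdot\na]F\|_{-\sigma,p}&\le C\|\zeta\|_{-s',p_1}\|F\|_{p_2}&&\text{if }s+s'\le\sigma,\\
\|[\cR,v\cdot\na]\theta\|_{-\sigma,p}&\le C\|\zeta\|_{-s',p_1}\|\theta\|_{p_2}&&\text{if }\beta+s'\le\sigma .
\end{align*}
\end{prop}

\begin{proof}
Let $m_\lambda=\min(\|\phi\|_{p'},\lambda^{-1}\|\na\phi\|_{p'})$. By (\ref{res}) and the facts preceding it,
\begin{gather*}
\lambda^{-1}\|\na P_\lambda\phi\|_{p'}+\lambda^{-2}\|\na^2P_\lambda\phi\|_{p'}\le Cm_\lambda,\\
\|\na^kP_\lambda F\|_{p_2}\le C\lambda^k\|F\|_{p_2},\qquad
\|\na^kP_\lambda\pa_1\theta\|_{p_2}\le C\lambda^{k+1}\|\theta\|_{p_2},\qquad k=0,1 .
\end{gather*}
In the last integral of $J_\lambda$ and of $I_\lambda$ we may move $v\cdot\na$ onto $\phi$. Choosing the better of the two forms, we obtain
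\begin{equation}\label{rough}
|J_\lambda|\le C\lambda\|v\|_{p_1}\|F\|_{p_2}m_\lambda,\qquad |I_\lambda|\le C\lambda^2\|v\|_{p_1}\|\theta\|_{p_2}m_\lambda .
\end{equation}

Now let $v$ be smooth and tangent. We insert $F=P_\lambda F-\lambda^{-2}\D P_\lambda F$, and the same identity for $\phi$, in the definition of $J_\lambda$. The terms without Laplacians cancel, and (\ref{key}) gives
\[
J_\lambda(v,F)=-\lambda^{-2}\int(\pa_iv_j+\pa_jv_i)\,\pa_iP_\lambda F\;\pa_jP_\lambda\phi .
\]
Moreover, since $v\cdot\na P_\lambda\phi$ vanishes on $\pa\Omega$,
\[
I_\lambda(v,\theta)=J_\lambda(v,\pa_1\theta)-\int\theta\,\pa_1v\cdot\na P_\lambda\phi .
\]
Consequently
\begin{equation}\label{smooth}
|J_\lambda|\le C\|\na v\|_{p_1}\|F\|_{p_2}m_\lambda,\qquad |I_\lambda|\le C\lambda\|\na v\|_{p_1}\|\theta\|_{p_2}m_\lambda .
\end{equation}

For $\lambda\le1$ we use (\ref{rough}). For $\lambda\ge1$ we split $v$ as in Lemma \ref{split}, and apply (\ref{smooth}) to $v_\lambda$ and (\ref{rough}) to $v-v_\lambda$. Apart from the norms of $\zeta$, $F$ and $\theta$, both integrals in (\ref{def}) are then bounded by
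\[
C\int_0^\infty\lambda^\sigma m_\lambda\frac{d\lambda}\lambda\le C\|\phi\|_{p'}^{1-\sigma}\|\na\phi\|_{p'}^\sigma .
\]
We conclude by Lemma \ref{neg}.
\end{proof}

\section{Bounds for rough forces}\label{leb}

\begin{prop}\label{lq}
Let $\sigma>0$ and $\kappa\ge0$ satisfy $\sigma+2\kappa<\frac\alpha2$. Let $2\le q<\infty$ and $\frac1p=\frac1q+\kappa$. If $g_0\in L^q$ and $\int_0^T\|f\|_{-\sigma,p}^2dt<\infty$, then (\ref{lin}) with $\nu=\alpha$ has a solution $g\in L^2(0,T;\mathcal D(\La^{\alpha/2}))$, and
\[
\|g(t)\|_q^2\le\|g_0\|_q^2+C\int_0^t\|f\|_{-\sigma,p}^2ds .
\]
The constant $C$ is independent of the drift.
\end{prop}

\begin{proof}
We regularize $f$ by $e^{\epsilon\D}$ and by mollification in time. Let
\[
X=|g|^{\frac q2-1}g,\qquad N=\|\La^{\frac\alpha2}X\|_2,\qquad \Psi(X)=|X|^{1-\frac2q}X=|g|^{q-2}g .
\]
We multiply the equation by $\Psi(X)$. The drift disappears. The Stroock--Varopoulos inequality for symmetric sub-Markovian semigroups (\cite{var}) gives $\int\Psi(X)\La^\alpha g\ge c_qN^2$, and so
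\begin{equation}\label{en}
\frac1q\frac d{dt}\|g\|_q^q+c_qN^2\le\langle f,\Psi(X)\rangle .
\end{equation}
Let $X_j=e^{4^{-j}\D}X$ for $j\ge0$, $X_{-1}=0$, and $\frac1r=\frac12-\kappa$. By the spectral theorem and (\ref{semi}), $\|X_j\|_2\le\|X\|_2$ and
\[
\|X_j-X_{j-1}\|_r+2^{-j}\|\na X_j\|_r\le C2^{-j(\frac\alpha2-2\kappa)}N .
\]
The functions $\phi_j=\Psi(X_j)-\Psi(X_{j-1})$ belong to $W_0^{1,p'}$, and their sum is $\Psi(X)$. Since $\frac1{p'}=\frac12(1-\frac2q)+\frac1r$, H\"older's inequality yields
\[
\|\phi_j\|_{p'}+2^{-j}\|\na\phi_j\|_{p'}\le C2^{-j(\frac\alpha2-2\kappa)}\|g\|_q^{\frac q2-1}N .
\]
We apply (\ref{dual}), which extends to $W_0^{1,p'}$ by density, to each $\phi_j$. The series converges because $\sigma+2\kappa<\frac\alpha2$, and
\[
|\langle f,\Psi(X)\rangle|\le C\|f\|_{-\sigma,p}\|g\|_q^{\frac q2-1}N .
\]
Young's inequality in (\ref{en}) gives $\frac d{dt}\|g\|_q^2\le C\|f\|_{-\sigma,p}^2$. The same computation with $q=2$ bounds $g$ in $L^2(0,T;\mathcal D(\La^{\alpha/2}))$.
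\end{proof}

\section{Boussinesq: global regularity}\label{glob}

From now on $\frac23<\alpha\le1$, $0<\mu<1$ and $\mu\le\alpha$. A \emph{regular solution} on $[0,T]$ is a pair
\[
\omega\in L^\infty(0,T;C_0^{0,\mu}),\qquad \theta\in L^\infty(0,T;W^{1,\infty}),
\]
with $\theta=0$ on $\pa\Omega$ if $\beta>0$, which satisfies (\ref{bous}), (\ref{bs}) against test functions. For such a pair $\pa_t\theta$ is bounded and $\pa_t\omega\in L^\infty(0,T;H^{-1})$. Thus $\omega\in C([0,T];C^{0,\mu/2})$, and $u$ is a drift by the Schauder estimates. We have $\|\theta(t)\|_\infty\le\|\theta_0\|_\infty$.

We write $L$ for $L_\alpha$ with drift $u$. The letter $K$ denotes constants which depend only on $\Omega$, $\alpha$, $\mu$, $T$, the exponents involved, and upper bounds for $[\omega_0]_\mu$ and $\|\theta_0\|_{W^{1,\infty}}$. We say that $f$ is \emph{of order $\sigma$} if, for every $1<p<\infty$, we have $\|f(t)\|_{-\sigma,p}\le K$ for almost all $t\le T$.

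\begin{prop}\label{decomp}
Consider a regular solution. If $\beta>0$, then $\omega-\cR\theta$ is of order $\beta-\eta$, for some $\eta\in(0,\beta]$ depending only on $\alpha$. If $\beta=0$, then $G=\omega-\cR\theta$ is of order $0$ and $LG$ is of order $\frac1{10}$.
\end{prop}

\begin{proof}
Let $\beta>0$. As $\beta<\frac\alpha2$, we can fix an integer $n\ge1$ such that
\[
\eta=\frac\beta n,\qquad \sigma=\beta+\eta<\frac\alpha2 .
\]
Put $s_j=\beta-j\eta$ for $0\le j\le n$. We start with
\[
\zeta_0=\cR\theta,\qquad v_0=\cK\zeta_0,\qquad \cC_0(v)=[\cR,v\cdot\na]\theta .
\]
By Lemma \ref{riesz}, $\zeta_0$ is of order $s_0$. The equation for $\theta$ gives
\begin{equation}\label{z0}
L\zeta_0=\pa_1\theta-\cR\La^\beta\theta-\cC_0(u).
\end{equation}

We now construct $F_1,\dots,F_{n-1}$, of order $0$, and set
\[
\zeta_j=\La^{s_j}F_j,\qquad v_j=\cK\zeta_j,\qquad \cC_j(v)=[\La^{s_j},v\cdot\na]F_j .
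\]
Then $\zeta_j$ is of order $s_j$. Suppose that $1\le j\le n$ and that these objects are defined for indices less than $j$. Let
\[
f_1=\cC_0(v_0)+\cR\La^\beta\theta,\qquad f_j=\sum_{\max(i,k)=j-1}\cC_i(v_k)\quad(j\ge2).
\]
By Proposition \ref{comm}, $\cC_i(v_k)$ is of order $s_i+s_k$. In the sum we have $s_i+s_k\le\beta+s_{j-1}=\sigma+s_j<1$. Also $2\beta=\sigma+s_1$. In view of (\ref{r1}), $f_j$ is of order $\sigma+s_j$, and so $\La^{-s_j}f_j$ is of order $\sigma$. If $j<n$, we define $F_j$ by
\[
LF_j=\La^{-s_j}f_j,\qquad F_j(0)=0 .
\]
Proposition \ref{lq} shows that $F_j$ is of order $0$. It also shows that $\zeta_j\in L^2((0,T)\times\Omega)$, since $s_j<\frac\alpha2$. Moreover,
\begin{equation}\label{zj}
L\zeta_j=f_j-\cC_j(u).
\end{equation}

Let $G=\omega-\sum_{j<n}\zeta_j$. This function is square integrable in space and time, and $u=\cK G+\sum_{k<n}v_k$. We subtract (\ref{z0}) and (\ref{zj}) from $L\omega=\pa_1\theta$, and use
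\[
\sum_{j=1}^nf_j=\cR\La^\beta\theta+\sum_{i,k<n}\cC_i(v_k).
\]
The result is
\begin{equation}\label{G}
LG=f_n+\sum_{i<n}\cC_i(\cK G),\qquad G(0)=\omega_0-\cR\theta_0\in L^\infty .
\end{equation}
Here $f_n$ is of order $\sigma$. By Proposition \ref{comm} with $s'=0$,
\begin{equation}\label{LG}
\|LG(t)\|_{-\sigma,p}\le K(1+\|G(t)\|_q)\qquad\text{for }1<p<q<\infty .
\end{equation}

Fix $\kappa>0$ with $\sigma+2\kappa<\frac\alpha2$. By uniqueness for (\ref{lin}), Proposition \ref{lq} applies to $G$. With $q=2$ it gives
\[
\|G(t)\|_2^2\le K+K\int_0^t\|G\|_2^2ds,
\]
so $\|G\|_2\le K$. If $\|G\|_q\le K$, then (\ref{LG}) with $\frac1p=\frac1q+\frac\kappa2$ and Proposition \ref{lq} give $\|G\|_{\tilde q}\le K$ for every finite $\tilde q$ with $\frac1{\tilde q}\ge\frac1q-\frac\kappa2$. After finitely many steps, $G$ is of order $0$. Hence $\omega-\cR\theta=G+\sum_{1\le j<n}\zeta_j$ is of order $s_1=\beta-\eta$.

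If $\beta=0$, we take $n=1$, $\sigma=\frac1{10}$ and $f_1=\cC_0(v_0)$. Now $\zeta_0$ is of order $0$, (\ref{G}) and (\ref{LG}) hold, and the last paragraph applies without change.
\end{proof}

\begin{thm}\label{main}
Let $\Omega\subset\Rr^2$ be a bounded connected open set with smooth boundary. Let $\frac23<\alpha\le1$, $\beta=1-\alpha$, $0<\mu<1$ and $\mu\le\alpha$. Let $\omega_0\in C_0^{0,\mu}$ and $\theta_0\in W^{1,\infty}(\Omega)$, with $\theta_0=0$ on $\pa\Omega$ if $\beta>0$. Then, for every $T>0$, the system (\ref{bous}), (\ref{bs}) has a unique regular solution on $[0,T]$ with these initial data. It obeys (\ref{mainbound}).
\end{thm}

\begin{proof}
We first show that every regular solution satisfies
\begin{equation}\label{lip}
\sup_{t\le T}\|\na u(t)\|_\infty\le K .
\end{equation}

Let $\beta>0$. Proposition \ref{decomp} and Lemma \ref{neg} give
\begin{equation}\label{rest}
\|\omega-\cR\theta\|_{-(\beta-\frac\eta2),\infty}\le K .
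\end{equation}
With (\ref{r1}) and Lemma \ref{split}, this yields the critical bound $[u]_{1-\beta}\le K$. We apply Proposition \ref{holder} to $\theta$, with $\nu=\beta$, $a=K$, $b=0$, and with $\gamma\le\frac\eta2$ so small that $\gamma a\le c(\gamma)$. We obtain $[\theta]_\gamma\le K$.

Now (\ref{r2}), (\ref{rest}) and Lemma \ref{split} give $[u]_{1-\beta+\gamma}\le K$. Therefore (\ref{mod}) holds with $a$ as small as we wish, and $b$ depending on $a$ and $K$. A second application of Proposition \ref{holder} gives $[\theta]_{9/10}\le K$. By (\ref{r2}), $L\omega=\pa_1\theta$ is of order $\frac1{10}$, and by Proposition \ref{lq}, $\omega$ is of order $0$.

Let $g=\omega$ if $\beta>0$, and $g=\omega-\cR\theta$ if $\beta=0$. In both cases we know that $g$ and $\omega$ are of order $0$, and that $Lg$ is of order $\frac1{10}$. Fix $0<s<\min(\mu,\frac1{10})$. The function $\La^sg$ is bounded, with $\|\La^sg(0)\|_\infty\le K$, and
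\[
L\La^sg=\La^sLg-[\La^s,u\cdot\na]g .
\]
The right hand side is of order $\frac15<\frac\alpha2$, by Lemma \ref{neg} and Proposition \ref{comm}. So $\La^sg$ is of order $0$. Taking $q>2/s$ and using (\ref{rep}) and (\ref{semi}), we get
\[
\|\na\cK g\|_\infty\le C\int_0^\infty t^{\frac s2}\|\na^2e^{t\D}\La^sg\|_\infty dt\le C\|\La^sg\|_q\le K .
\]
This proves (\ref{lip}) when $\beta>0$.

When $\beta=0$, it remains to bound $\cK\cR\theta=-\na^\perp\La^{-3}\pa_1\theta$. By (\ref{gauss}) and (\ref{rep}),
\[
\|\na\cK\cR\theta\|_\infty\le C\int_0^\infty e^{-ct}\min\left(t^{-1}\|\theta\|_\infty,\ t^{-\frac12}\|\na\theta\|_\infty\right)dt\le K\log(e+\|\na\theta\|_\infty).
\]
Let $y(t)=\int_0^t\|\na u\|_\infty ds$. As $\theta$ is transported, $\|\na\theta\|_\infty\le Ke^{y}$. Thus $y'\le K(1+y)$, and (\ref{lip}) follows.

We turn to existence. The drifts form a closed subspace of $C([0,T];C^1(\overline\Omega))$. Given a drift $v$, we solve the linear equations in (\ref{bous}) with $v$ in place of $u$, first for $\theta$ and then for $\omega$, and we set $S(v)=\cK\omega$. We bound $\theta$ in $L^\infty(0,T;W^{1,\infty})$ by Proposition \ref{holder} with $a=0$ and $\gamma=1$, or by characteristics if $\beta=0$. The same proposition, with $\nu=\alpha$, $a=0$, $\gamma=\mu$ and $f=\pa_1\theta$, bounds $\omega$ in $L^\infty(0,T;C_0^{0,\mu})$. The time derivatives are bounded in $L^\infty(0,T;H^{-1})$.

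These bounds are uniform on bounded sets of drifts. By the Arzel\`a--Ascoli theorem and the Schauder estimates, $S$ maps bounded sets to precompact sets. It is continuous, by this compactness and uniqueness for the linear equations. If $v=\tau S(v)$ with $0\le\tau\le1$, then $(\tau\omega,\tau\theta)$ is a regular solution with velocity $v$ and data $(\tau\omega_0,\tau\theta_0)$. So $v$ obeys (\ref{lip}) uniformly in $\tau$, which bounds it in $C^1$ since it has mean zero. The Leray--Schauder theorem (\cite[Theorem 11.3]{gt}) provides a fixed point of $S$, that is, a regular solution. The bound (\ref{mainbound}) follows from the Schauder estimates.

Finally, let $(\omega^1,\theta^1)$ and $(\omega^2,\theta^2)$ be regular solutions with the same data, and let $\omega$, $\theta$, $u$ denote the differences. We pair the equation for $\omega$ with $\psi=\La^{-2}\omega$. The term containing $u\cdot\na\omega^2$ drops out, because $u\cdot\na\psi=0$. The term containing $u^1\cdot\na\omega$ is estimated by (\ref{key}). Adding the $L^2$ estimate for $\theta$, we obtain
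\[
\frac d{dt}\left(\|u\|_2^2+\|\theta\|_2^2\right)\le C\left(1+\|\na u^1\|_\infty+\|\na\theta^2\|_\infty\right)\left(\|u\|_2^2+\|\theta\|_2^2\right),
\]
and the two solutions coincide.
\end{proof}

\end{document}
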